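\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\cv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The coupon collector's law for the most probable point\\ of a random convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a distribution on $\R^d$, we name a point and then draw $n$ independent samples, hoping that their convex hull contains the point. We determine the best probability of success that can be guaranteed for all distributions: as $d\to\infty$ it agrees, uniformly in $n$, with the probability that $n$ uniform draws collect all of $d+1$ coupons. For $n=d\log d+td$ it therefore tends to $\exp(-e^{-t})$. We also give explicit bounds in every dimension, which have the centerpoint theorem and the sharp first selection lemma as limiting cases. The bounds are proved for arbitrary continuous images of a simplex. Their main ingredient is an estimate for the number of negative eigenvalues of the Hessian of the probability of an increasing event.
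\end{abstract}

\section{Introduction}
Suppose that we know a distribution on $\R^d$ and must name a point before a sample is drawn from it. How large a sample ensures that its convex hull contains our point with a prescribed probability? Which distributions make this hardest?

We use the notation of \citet{HLO}. For independent copies $X_1,X_2,\ldots$ of a random vector $X$ in $\R^d$, put
\[
 p_{n,X}(\theta):=\P(\theta\in\cv\{X_1,\ldots,X_n\}),\qquad
 N_X(\theta):=\inf\{n\mid p_{n,X}(\theta)\ge1/2\}.
\]
Our questions concern
\[
 P_{n,d}:=\inf_X\sup_\theta p_{n,X}(\theta),\qquad N_d:=\sup_X\inf_\theta N_X(\theta).
\]
Throughout the paper, $k:=d+1$.

For a centrally symmetric distribution with a density, $2d$ samples suffice \citep{Wen}, and no distribution with a density does better \citep{WW}. At the other extreme, let $X$ be spread along a rapidly growing curve. Then a point can be captured essentially only by visiting each of $k$ disjoint arcs. This gives $P_{n,d}\le q_{n,k}$ (Appendix \ref{app}), where $q_{n,k}$ is the probability that $n$ independent uniform draws from $k$ coupons include them all. By \citet{ER}, $q_{n,k}\to\exp(-e^{-t})$ when $k\to\infty$ and $n=k\log k+tk+o(k)$. We prove that, asymptotically, no distribution is worse.

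\begin{thm}\label{main}
\textup{(a)} We have
\[
 \lim_{d\to\infty}\ \sup_{n\ge1}\,\lvert P_{n,d}-q_{n,d+1}\rvert=0.
\]
In particular, $P_{n,d}\to\exp(-e^{-t})$ for $n=d\log d+td+o(d)$, and
\[
 N_d=d\log d-d\log\log2+o(d).
\]
\textup{(b)} For every $d\ge1$ and $n\ge12k$, we have $P_{n,d}\ge1-2ke^{8-n/k}$. In particular, $N_d\le k(\log k+12)$.
\end{thm}

\subsection{Statistical depth}
The Tukey depth $\alpha_X(\theta)$ is the infimum of the probabilities of closed halfspaces containing $\theta$. The centerpoint theorem \citep{Rado} provides a point with $\alpha_X(\theta)\ge1/k$. \citet{HLO} proved that $1/2\le\alpha_X(\theta)N_X(\theta)\le3d+1$, which gives $N_d=O(d^2)$. Both ends of their inequality are attained up to constants, so the depth alone does not determine the sample size.

The same question arises for Tverberg partitions. \citet{HZ} use random parts of size $O(d^2\log d)$. A recent preprint \citep{FD} obtains parts of size $O(d\log d)$ by sampling after a normalization in the style of \citet{For}. We therefore do not claim the order $d\log d$ as new. Our contribution is to identify the worst case and its limit law. This requires an accuracy of $o(d)$ in the sample size, and our proof does not use the linear structure of $\R^d$.

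\subsection{Selection lemmas}
The case $n=d+1$ is the first selection lemma of \citet{BF} and \citet{Bar}, which \citet{Gro} extended to continuous maps. \citet{BMN} conjectured that its optimal constant is $k!/k^k=q_{k,k}$. This was recently proved by \citet{Nor}, also for continuous maps.

We take our plan from Norin's proof: vary the weights of the points, and show that every obstruction to improving them has at least $d+1$ unstable directions. For $n=d+1$ the probability is a homogeneous multi-affine polynomial in the weights, and in general position every point of a successful sample is indispensable. For $n\approx d\log d$ almost every sample point is redundant. A different count of the unstable directions is then needed, and providing it is the main work of this paper.

\subsection{Organization of the paper}
The argument is divided as follows.
\begin{itemize}
 \item Section \ref{sec2}: Reduction to a Hessian estimate for Poisson samples
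 \item Section \ref{sec3}: Explicit bounds, obtained by reparametrizing the weights
 \item Section \ref{sec4}: The asymptotically sharp bound, obtained by an entropy argument
 \item Section \ref{sec5}: Passage to general distributions and to samples of fixed size
\end{itemize}
For a Poisson sample of mean size $ku$, the coupon collector succeeds with probability $(1-e^{-u})^k$. Theorem \ref{explicit} finds a point captured with probability at least $(1-e^{8-u})^k$ when $u\ge12$. Theorem \ref{sharp} replaces $8$ by $o(1)$ when $u\to\infty$ and $u\ge\log k-O(1)$. Section \ref{sec6} gives applications, and Section \ref{sec7} states what remains open.

\section{Reduction to a Hessian estimate}\label{sec2}
Let $V$ be a finite set, $\Delta$ the simplex with vertex set $V$, and $\Delta_S$ the face spanned by $S\subset V$. Fix a continuous map $\Phi:\Delta\to\R^d$. For $w\in[0,\infty)^V$, write $|w|=\sum_xw_x$. Let $S$ be the Poisson sample of intensity $w$, that is, the multiset whose multiplicities $S_x$ are independent Poisson variables with means $w_x$. Functions of sets ignore multiplicities. We shall bound
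\[
 P_\Phi(w):=\max_{\theta\in\R^d}\P(\theta\in\Phi(\Delta_S)).
\]

For an increasing function $f:2^V\to[0,\infty)$, put $F(w)=F_f(w):=\E f(S)$ and $D_xf(S):=f(S+x)-f(S)$. We use the standard identities
\[
 c_x:=\partial_xF=\E D_xf(S),\qquad \E[S_x\,g(S)]=w_x\E g(S+x).
\]
Define the matrices
\begin{align*}
 A(x,y)&:=\E\min\{D_xf(S),D_yf(S)\},\\
 B(x,y)&:=\E\bigl[f(S+x+y)-\max\{f(S+x),f(S+y)\}\bigr].
\end{align*}
Both have nonnegative entries, $A(x,x)=c_x$, and $B(x,x)=0$. The symbol $\preceq$ denotes the positive semidefinite order.

\begin{lem}\label{hess}
Suppose that all $w_x>0$, and let $\rho_x:=1/(e^{w_x}-1)$. Then
\[
 -\nabla^2F=A-B,\qquad A\succeq0,\qquad B+\diag(c_x\rho_x)\succeq cc^\top/F,
\]
where the last right-hand side is read as $0$ if $F=0$.
\end{lem}
\begin{proof}
The identity follows from $\partial_x\partial_yF=\E D_xD_yf$. For the last inequality, it suffices to show that
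\begin{equation}\label{sos}
 z^\top\bigl(B+\diag(c_x\rho_x)\bigr)z-2a\,z^\top c+a^2F\ge0\qquad(z\in\R^V,\ a\in\R).
\end{equation}
Each of $F,c,A,B$ is the integral over $t>0$ of the corresponding quantity for $1_{\{f>t\}}$. So we may assume that $f$ takes values in $\{0,1\}$. Then $A(x,y)=\E[D_xf\cdot D_yf]$, whence $A\succeq0$.

Let $I_x$ indicate that $f(S)=1$ and that deleting all copies of $x$ makes $f$ vanish. By independence, $\rho_x\E I_x=c_x$, and $\rho_x\rho_y\E[I_xI_y]=B(x,y)$ for $x\ne y$. The left-hand side of \eqref{sos} is therefore $\E[f(S)(\sum_xz_x\rho_xI_x-a)^2]$.
\end{proof}

The next proposition contains all the topology we need. Let $\omega$ be a smooth increasing bijection of $[0,\infty)$, applied coordinatewise to vectors. For $\lambda>0$, let $\Omega:=\{v\in[0,\infty)^V\mid |v|\ge\lambda\}$, and let $R:\Omega\to(-\infty,1]$ be smooth. For an increasing $f:2^V\to[0,1]$, put
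\[
 \Psi_f(v):=F_f(\omega(v))-R(v).
\]
Call $v\in\Omega$ \emph{stationary} for $f$ if $\Psi_f(v)<0$ and the derivatives $\partial_x\Psi_f(v)$, $x\in\supp v$, are equal and nonnegative. Let $L_v$ be the space of vectors supported in $\supp v$ with coordinate sum zero.

\begin{prop}\label{top}
Suppose that, for every such $f$ and every $v$ stationary for $f$, the Hessian of $\Psi_f$ at $v$ is negative definite on a $k$-dimensional subspace of $L_v$. Then $P_\Phi(\omega(v))\ge R(v)$ for all $v\in\Omega$.
\end{prop}
\begin{proof}
Let $f_\theta(S)$ indicate that $\theta\in\Phi(\Delta_S)$. If the conclusion fails at $v^0$, there is an $\ve>0$ with $\Psi_{f_\theta}(v^0)\le-2\ve$ for all $\theta$. Let $Q\subset\R^d$ be a closed ball containing $\Phi(\Delta)$. The sets $\Phi(\Delta_S)$ are compact, so every $\theta$ has a neighborhood on which $f_{\theta'}\le f_\theta$. A partition of unity therefore gives increasing functions $g_\theta\ge f_\theta$ with values in $[0,1]$, continuous in $\theta\in Q$, such that $\Psi(\theta,v):=\Psi_{g_\theta}(v)$ satisfies $\Psi(\theta,v^0)\le-2\ve$. Note that $\Psi\ge-1$.

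Choose $b$ with $|V|e^{-\omega(b)}<\ve$. We shall construct a continuous $v:Q\to\Omega$ such that
\begin{equation}\label{goal}
 \Psi(\theta,v(\theta))\le-\ve,\qquad |v(\theta)|>|V|b\qquad(\theta\in Q).
\end{equation}
This gives a contradiction. Indeed, let $z(\theta)\in\Delta$ have coordinates proportional to $(v_x(\theta)-b)_+$. By Brouwer's theorem, $\theta=\Phi(z(\theta))$ for some $\theta$. A sample of intensity $\omega(v(\theta))$ contains $\supp z(\theta)$ with probability greater than $1-\ve$, so $\Psi(\theta,v(\theta))>-\ve$.

Consider the compact set $Z:=\{(\theta,v)\in Q\times\Omega\mid\Psi\le-\ve,\ |v|\le|V|b\}$. At each of its points, one of the following holds.
\begin{itemize}
 \item[(i)] $\partial_e\Psi<0$ for a unit vector $e$ supported in $\supp v$ with $\sum_xe_x\ge0$.
 \item[(ii)] $\partial_e^2\Psi<0$ for all unit vectors $e$ in a $k$-dimensional subspace $L\subset L_v$.
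\end{itemize}
Cover $Z$ by small balls $O_1,\ldots,O_m$ centered in $Z$, such that on the dilate $4O_i$ the derivatives chosen at the center are at most $-a<0$. We also require four times the radius to be smaller than each positive coordinate $v_x$ of the center. Take continuous cutoffs $\chi_i$ equal to $1$ on $2O_i$ and to $0$ outside $3O_i$, and take $r\in(0,1)$ with $mr$ smaller than all the radii.

The $i$-th \emph{move} replaces a continuous map $v(\theta)$ by
\[
 v(\theta)+r\chi_i(\theta,v(\theta))\,e(\theta).
\]
In case (i), $e(\theta):=e$. In case (ii), approximate the projection of $\nabla_v\Psi(\theta,v(\theta))$ onto $L$, within $\eta>0$, by a continuous map $j:Q\to L\setminus\{0\}$. This is possible because a smooth image of $Q$ has measure zero in $L$. Put $e:=-j/\|j\|$, so that $\partial_e\Psi\le\eta$. In both cases the move stays in $\Omega$, does not decrease $|v|$, and changes $\Psi$ by at most $\eta-ar^2\chi_i^2/2$.

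Start from $v\equiv v^0$ and perform $\ell>2/(ar^2)$ rounds of all $m$ moves, with $\eta=\ve/(\ell m)$. Then $\Psi\le-\ve$ throughout. A point that begins a round in $O_i$ is still in $2O_i$ at the $i$-th move. If $|v(\theta)|\le|V|b$ at the end, then $(\theta,v(\theta))$ was in $Z$ at the start of every round. Its final value would be at most $-\ve-\ell ar^2/2<-1$, which is impossible. This proves \eqref{goal}.
\end{proof}

\section{Explicit bounds in every dimension}\label{sec3}
A concave $\omega$ adds a definite diagonal term to the Hessian. We show that a small such term is enough.

\begin{thm}\label{explicit}
Let $|w|=ku>0$. Then $P_\Phi(w)\ge(u/(1+u))^k$. If $u\ge12$, then also $P_\Phi(w)\ge(1-e^{8-u})^k$.
\end{thm}
\begin{proof}
Let $\omega$ be concave with $\omega'(0)=1$, and put $\beta:=-\omega''/\omega'$ and $g:=\omega'/(e^\omega-1)$. The function $g$ is decreasing. We claim that $P_\Phi(w)\ge(1-e^{-\omega(u)})^k$ provided that
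\begin{equation}\label{cond}
 \beta(y)(Y-y)\ge yg(y)-Yg(Y)\qquad(0<y<Y,\ Y\ge u).
\end{equation}
Since $|\omega^{-1}(w)|\ge|w|$, it suffices to apply Proposition \ref{top} with $\lambda=ku$ and $R(v)=(1-e^{-\omega(Y)})^k$, where $Y=|v|/k$.

Let $v$ be stationary, and restrict all matrices to $\supp v$. The number $\sigma:=\omega'(v_x)c_x$ does not depend on $x$, and $\sigma\ge Rg(Y)>Fg(Y)$. Put
\[
 H(x,y):=\beta(v_x)1_{\{x=y\}}+\frac\sigma F-\frac1\sigma\,\omega'(v_x)B(x,y)\omega'(v_y).
\]
By Lemma \ref{hess}, we have $-\nabla^2\Psi_f\succeq\sigma H$ on $L_v$, and $H\preceq\Lambda:=\diag(\beta(v_x)+g(v_x))$. Comparing diagonals gives $g(v_x)\ge\sigma/F>g(Y)$, so $v_x<Y$. All eigenvalues of $\Lambda^{-1/2}H\Lambda^{-1/2}$ are at most $1$. By \eqref{cond}, its trace is
\[
 \sum_x\frac{\beta(v_x)+\sigma/F}{\beta(v_x)+g(v_x)}
 >\sum_x\frac{\beta(v_x)+g(Y)}{\beta(v_x)+g(v_x)}\ge\sum_x\frac{v_x}Y=k.
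\]
Thus $H$ has at least $k+1$ positive eigenvalues, and the claim follows.

For $\omega(y)=\log(1+y)$ we have $\beta(y)=yg(y)=1/(1+y)$. So \eqref{cond} holds, and the first bound follows.

For the second bound, put $a:=u-8\ge4$ and let $\omega:=C^{-1}$, where
\[
 C(0)=0,\qquad C'(0)=1,\qquad \frac{C''(z)}{C'(z)}=b(z):=\frac{z(1+z)}{a(e^z-1)}.
\]
As $\int_0^\infty b=(\zeta(2)+2\zeta(3))/a<4.05/a$, we have $C(a)\le ae^{4.05/a}\le a+8$. Hence $\omega(u)\ge a$.

To check \eqref{cond}, write $y=C(z)$ and $Y=C(Z)$, so that $Z\ge a$. By convexity of $C$,
\[
 \beta(y)(Y-y)\ge b(z)(Z-z),\qquad
 yg(y)=m(z):=\frac{C(z)}{C'(z)(e^z-1)}\le\frac z{e^z-1}.
\]
Since $z^2(1+z)\le4(e^z-1-z)$, we also have
\[
 \frac{m'(z)}{m(z)}\ge\frac1z-b(z)-\frac1{e^z-1}-1\ge-1.
\]
Finally, $a\min\{1,Z-z\}\le Z\min\{1,Z-z\}\le(1+z)(Z-z)$. Therefore
\[
 m(z)-m(Z)\le\frac z{e^z-1}\min\{1,Z-z\}\le b(z)(Z-z).\qedhere
\]
\end{proof}

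\section{The sharp bound via entropy}\label{sec4}
The preceding proof discards the matrix $A$, and pays for it with $O(d)$ extra samples. The following estimate allows us to avoid that loss.

\begin{thm}\label{index}
For all $M,\delta>0$ there is a $u_0$ with the following property. Let $k\ge1$, $u\ge u_0$, and $w\in(0,\infty)^V$ with $|w|=ku$. Let $f\ge0$ satisfy
\[
 e^{-2u}\le D_xf(S)\le2\qquad\text{whenever }x\notin S.
\]
Suppose that all $c_x$ equal one number $c$, and that
\[
 c\ge2e^{-u-M},\qquad F+c\le ce^{u-\delta}.
\]
Then $A-B$ has at least $k+1$ positive eigenvalues.
\end{thm}

Suppose, to the contrary, that there are at most $k$. The idea is to bias the sample toward the event that a vertex $x$ is pivotal. The spectral assumption forces a region of mass about $u$ around $x$ to be empty, and makes that region predictable from a small part of the sample. Entropy then shows that the region can have mass at most $u-\delta$. To resolve a difference as small as $\delta$, we treat $x$ itself exactly, and compare all errors with a quantity $T$ that vanishes for the coupon collector.

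Until the end of the proof, $u$ is large and implied constants depend only on $M$ and $\delta$. Integrals over $V$ are taken with respect to $w$. Matrices are regarded as kernels of operators on $L^2(w)$, so that $\tr H=\int H(x,x)\dd w(x)$. Functions act by multiplication, and $\|\cdot\|_1$ is the trace norm. We write $S(g):=\sum_xS_xg(x)$ and $\tilde S(g):=S(g)-\int g$. The kernel $K:=(A-B)/c$ satisfies
\begin{equation}\label{K}
 c\,(1-K(x,y))=\E D_xf(S+y),\qquad c\,(Kg)(x)=-\E[D_xf(S)\,\tilde S(g)].
\end{equation}
The diagonal of the last inequality in Lemma \ref{hess} gives $e^{w_x}\le1+F/c$, so
\begin{equation}\label{wmax}
 w_x\le u-\delta\qquad(x\in V).
\end{equation}

\subsection{Normalization}
We first rescale $K$ so that its positive eigenspace is not concentrated on few vertices. This is a version, for indefinite forms, of the leverage score reweighting of \citet{CL}.

\begin{lem}\label{scale}
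There are $s:V\to[0,1]$ and a symmetric kernel $\Pi$ such that, with $\bar K:=sKs$,
\[
 0\preceq\Pi\preceq I,\qquad \tr\Pi\le k,\qquad \Pi\bar K=\bar K\Pi=\bar K_+,
\]
where $\bar K_+$ is the positive spectral part of $\bar K$. Moreover, $\gamma_x:=u\Pi(x,x)$ is at most $3$, with equality whenever $s_x<1$.
\end{lem}
\begin{proof}
For $s>0$ the inertia of $sKs$ is constant. Let $\mu_i(s)$ be its positive eigenvalues. For $\eta>0$, the function
\[
 \frac6u\sum_xw_x\log s_x-\sum_i\log(\eta+\mu_i(s))
\]
is smooth and attains its maximum on $(0,1]^V$. Its derivative in $\log s_x$ is $2w_x(3/u-\Pi_\eta(x,x))$, where $\Pi_\eta:=(sKs)_+(\eta I+(sKs)_+)^{-1}$. At the maximum this derivative is nonnegative, and it vanishes if $s_x<1$. Take a limit of $(s,\Pi_\eta)$ along a sequence $\eta\to0$.
\end{proof}

In particular, $|\Pi(x,y)|\le3/u$, $\int\Pi(x,\cdot)^2\le\Pi(x,x)$, $\int\gamma\le|w|$, and $\tau_x:=w_x\Pi(x,x)\le1$. Put $a_y:=1/\max\{1,\gamma_y\}$ if $s_y=1$, and $a_y:=0$ otherwise. Define
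\begin{gather*}
 G(x,y):=u\,s_xa_y\Pi(x,y)1_{\{x\ne y\}},\qquad J:=u\int a_y(1-\tau_y)\dd w(y),\\
 T:=\int(u-w_y)\dd w(y)+u\int a_y^2\gamma_y(1-\tau_y)\dd w(y).
\end{gather*}
We have $|G|\le3$, and $\iint G^2$ is at most the second term of $T$. By \eqref{wmax},
\begin{equation}\label{T}
 T\ge\delta|w|=\delta ku.
\end{equation}

Let $\kappa:=1/300$ and $W:=\{x\mid\gamma_x>1+\kappa/2\}$. At each vertex,
\[
 2ua(1-\tau)-ua^2\gamma(1-\tau)-(u-w)=u(2a-\gamma a^2-1)+w(1-\gamma a)^2.
\]
Here $2a-\gamma a^2-1$ equals $1-\gamma+(\gamma-1)_+^2/\max\{1,\gamma\}$ if $s=1$, and equals $2-\gamma$ if $s<1$. Integrating, and using $\int(1-\gamma)\ge0$, we get
\begin{equation}\label{lower}
 2J\ge T+\frac{\kappa^2}{12}\,u\,w(W).
\end{equation}
We shall contradict \eqref{lower}.

\begin{lem}\label{sep}
If $x\notin W$, then $G(x,y)\le1-\kappa/12$ for all $y$.
\end{lem}
\begin{proof}
We may assume that $x\ne y$ and $s_x=s_y=1$. It suffices to prove that $\gamma_x+\gamma_y-2u\Pi(x,y)\ge\kappa$. Suppose not, and let $g:=s\,(\Pi(x,\cdot)-\Pi(y,\cdot))$. Then $\int g^2\le\kappa/u$, and $|g|\le\sqrt{3\kappa}/u=1/(10u)$ by the Cauchy--Schwarz inequality for $\Pi$. Consequently $\E\exp(\pm10u\tilde S(g))\le e^{u/3}$, and
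\[
 \E\bigl(|\tilde S(g)|-\tfrac12\bigr)_+\le2e^{-14u/3}.
\]
Put $\eta:=c(1-K(x,y))$. By \eqref{K}, we have $\eta\ge e^{-2u-w_x}\ge e^{-3u}$. Also $\E|D_xf-D_yf|=2c-2A(x,y)\le2\eta$. Test $\bar K\preceq\Pi\bar K$ on the difference of the point masses at $x$ and $y$, and use \eqref{K}:
\[
 2\eta\le\E\bigl[|D_xf-D_yf|\,|\tilde S(g)|\bigr]\le\eta+4e^{-14u/3}.
\]
This is false for large $u$.
\end{proof}

Put $\bar A:=sAs/c$ and $\bar B:=sBs/c$. The next lemma says that $\bar B$ is small, and that $\bar A$ lives almost entirely on the range of $\Pi$.

\begin{lem}\label{nuc}
We have $\tr(\Pi\bar B)\le0$ and $\tr((I-\Pi)\bar A)\le\|\bar B\|_1=O(Tu^{-3/2})$.
\end{lem}
\begin{proof}
Since $(I-\Pi)\bar K\preceq0$ and $\tr\bar B=0$,
\[
 0\le\tr((I-\Pi)\bar A)\le\tr((I-\Pi)\bar B)=-\tr(\Pi\bar B)\le\|\bar B\|_1.
\]
Let $\Theta$ be multiplication by $w_x\rho_x\le1$. By Lemma \ref{hess}, $C:=\bar B+\Theta\succeq0$. Moreover, $\tr(\Pi C)\le\vartheta:=\tr(\Pi\Theta)\le k$. The vertices with $w_x\le u/2$ have total weight at most $2T/u$, and the others have $w_x\rho_x=O(ue^{-u/2})$. With \eqref{T}, this gives $\vartheta=O(T/u^2)$.

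Let $P$ be the projection onto the negative eigenspace of $\bar B$. Its rank is at most $k$, because $-\bar B\preceq\bar K$. Hence $\tr(PC)\le\tr(P\Theta)\le k$. Cauchy--Schwarz for $C$ and for $\Theta$ yields $|\tr(P\bar B\Pi)|\le2\sqrt{k\vartheta}$. Furthermore,
\[
 (I-\Pi)\bar B(I-\Pi)\succeq-(I-\Pi)\bar K(I-\Pi)\succeq0.
\]
Taking the trace against $P$, we obtain
\[
 \tfrac12\|\bar B\|_1=-\tr(P\bar B)\le2|\tr(P\bar B\Pi)|+\tr(P\Pi\bar B\Pi)\le4\sqrt{k\vartheta}+\vartheta.
\]
As $k=O(T/u)$, the assertion follows.
\end{proof}

\subsection{Predicting the empty region}
Let $\psi(z):=(1-z)\log(1-z)+z$ for $z\le1$. This function is nonnegative, and it increases on $[0,1]$ to $\psi(1)=1$. Put $\kappa':=\kappa^2/288$, and fix an absolute constant $\ve\in(0,1/2)$ such that
\begin{equation}\label{eps}
 (1-\ve)\psi(1-\ve)\ge1-\kappa'/2.
\end{equation}

Split $S=S'+S''$ by putting each point into $S'$ independently with probability $\ve$. Revealing a little randomness in order to simplify a measure is a familiar device; see \citet{Eld}. Let $h(x)$, $A'$ and $B'$ be defined as $c_x$, $A$ and $B$, but conditionally on $S'$. Let $\P_x$ be the law with density $D_xf(S)/c$, and let $\E_x$ be its expectation. Put
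\[
 \xi_x(y):=\frac{A'(x,y)-B'(x,y)}{h(x)}=1-\frac{\E[D_xf(S+y)\mid S']}{h(x)}\le1.
\]
If $h(x)=0$, then $x\in S'$ and $(A'-B')(x,\cdot)=0$; in that case set $\xi_x:=0$. Under $\P_x$ we have $\xi_x(x)=1$ and
\begin{equation}\label{intensity}
 \E_x[S''_y\mid S']=(1-\ve)w_y(1-\xi_x(y)),\qquad \E_x\xi_x(y)=K(x,y).
\end{equation}
Thus $\xi_x(y)\approx1$ means that $y$ is predicted to be missing from $S''$.

\begin{lem}\label{ent}
For every $x$,
\begin{align}
 (1-\ve)\,\E_x\int_{y\ne x}\psi(\xi_x(y))\dd w(y)&\le u+M-w_x,\label{e1}\\
 (1-\ve)\,\E_x\int_{y\ne x}\psi(\xi_x(y)_+)\dd w(y)&\le u-w_x.\label{e2}
\end{align}
\end{lem}
\begin{proof}
For $\eta=\xi_x$ or $\eta=(\xi_x)_+$, consider the probability density
\[
 Y:=e^{w_x}1_{\{x\notin S\}}\prod_{y\ne x}(1-\eta(y))^{S''_y}e^{(1-\ve)w_y\eta(y)}.
\]
By \eqref{intensity} and Jensen's inequality,
\[
 w_x+(1-\ve)\,\E_x\int_{y\ne x}\psi(\eta)=\E_x\log Y\le\log\frac{\E[Y\,D_xf(S)]}c.
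\]
The last numerator is at most $2$, which gives \eqref{e1}. If $\eta\ge0$, the density $Y$ removes $x$, leaves the rest of $S'$ unchanged in law, and lowers the conditional intensity of $S''$. As $f$ is increasing and nonnegative, the numerator is then at most $\E[Yf(S+x)]\le\E f(S+x)=F+c$. This gives \eqref{e2}.
\end{proof}

We now approximate $\xi_x(y)$ by a function of $S'$ that does not depend on $x$. With $g_y:=s\,\Pi(y,\cdot)$, put
\[
 \zeta_x(y):=\int g_y\,\xi_x,\qquad Z(y):=\int g_y-\frac1\ve S'(g_y).
\]

\begin{lem}\label{pred}
For all $x,y$, we have $\E_x|Z(y)-\zeta_x(y)|=O(u^{-1/2})$. Moreover,
\[
 \iint G(x,y)^2\,\E_x|Z(y)-\xi_x(y)|=O(Tu^{-1/4}).
\]
\end{lem}
\begin{proof}
By \eqref{intensity}, $Z(y)-\zeta_x(y)$ is the $\P_x$-conditional expectation, given $S'$, of $S''(g_y)/(1-\ve)-S'(g_y)/\ve$. Given $S$, the splitting is still independent under $\P_x$, so this variable has second moment $\E_xS(g_y^2)/(\ve(1-\ve))$. The function $g:=u^2g_y^2/9$ lies in $[0,1]$, and $\int g\le u/3$. Hence
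\[
 \E_xS(g)\le\log\E_xe^{S(g)}\le\log(2/c)+(e-1)\textstyle\int g=O(u),
\]
which proves the first assertion.

For the second assertion, we may now replace $Z(y)$ by $\zeta_x(y)$. Put
\[
 U_0(x,y):=u\,s_xa_y^2\Pi(x,y)^21_{\{x\ne y\}},
\]
so that $G^2=us_xU_0$. The row and column integrals of $U_0$ are at most $3$, and so is its operator norm. Also $\iint U_0\le T/u$ and $\iint U_0^2\le9T/u^2$. Write $\bar A':=sA's/c$ and $\bar B':=sB's/c$. Since $s_y=1$ wherever $U_0(x,y)\ne0$,
\begin{equation}\label{dual}
 \iint G(x,y)^2\,\E_x|\xi_x(y)-\zeta_x(y)|=u\,\E\tr\bigl(U^\top(\bar A'-\bar B')(I-\Pi)\bigr)
\end{equation}
for a random kernel $U$ with $|U|=U_0$ entrywise.

Let $C\succeq0$ be a random kernel with nonnegative entries, and let $0\preceq Y\preceq I$ be deterministic. By Cauchy--Schwarz,
\begin{equation}\label{cs}
 \bigl(\E|\tr(U^\top CY)|\bigr)^2\le\tr\bigl(U_0^\top(\E C)U_0\bigr)\cdot\tr(Y\,\E C).
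\end{equation}
We use this together with Lemma \ref{nuc}.
\begin{itemize}
 \item Take $C=\bar A'$ and $Y=I-\Pi$. The entries of $\bar A$ are at most $1$, so the first factor in \eqref{cs} is at most $3T/u$. The second is $O(Tu^{-3/2})$.
 \item Take $C=\bar B'+2h/c$ and $Y=\Pi$. Here $C\succeq0$ by Lemma \ref{hess}, applied to $f(S'+\cdot)$ and the intensity $(1-\ve)w$. As $\E C=\bar B+2I$, the first factor is at most $9\|\bar B\|_1+18T/u^2=O(Tu^{-3/2})$. The second is at most $2k=O(T/u)$. The same bounds hold for $C=2h/c$.
\end{itemize}
The remaining term satisfies $\E|\tr(U^\top\bar B')|\le\tr(U_0^\top\bar B)\le3\|\bar B\|_1$. Thus \eqref{dual} is $O(Tu^{-1/4})$.
\end{proof}

\subsection{Conclusion of the argument}
\begin{proof}[Proof of Theorem \ref{index}]
Let $\varphi(z):=\min\{(1+(z-1)/\ve)_+,\,1+1/\ve\}$, which is bounded and Lipschitz. For $\tau\in[0,1]$ and $z\in\R$,
\[
 (z-\tau)\varphi(z)\ge1-\tau+\Bigl(1+\frac{1-\tau}\ve\Bigr)(z-1).
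\]
Indeed, the right-hand side is negative for $z\le1-\ve$, the difference is $(z-1)^2/\ve$ on $[1-\ve,2]$, and the difference does not decrease for $z\ge2$.

If $s_y=1$, then
\[
 \E_y\zeta_y(y)=(\Pi\bar K)(y,y)\ge1,\qquad
 ua_y(\zeta_y(y)-\tau_y)=\int G(x,y)\xi_y(x)\dd w(x),
\]
the latter $\P_y$-almost surely. Taking $z=\zeta_y(y)$ and $\tau=\tau_y$, we get
\begin{equation}\label{start}
 J\le\iint G(x,y)\,\E_y\bigl[\xi_y(x)\,\varphi(\zeta_y(y))\bigr].
\end{equation}

For every $\beta>0$ and all $b$ in a bounded interval, convex duality gives
\begin{equation}\label{young}
 bz\le\beta\psi(z)+\beta\bigl(e^{-b/\beta}-1+b/\beta\bigr)\le\beta\psi(z)+C_\beta b^2\qquad(z\le1).
\end{equation}
By \eqref{e1} and \eqref{T}, $\iint_{x\ne y}\E_x\psi(\xi_x(y))=O(T)$. Apply \eqref{young} with $z=\xi_y(x)$ and $b=G(x,y)\bigl(\varphi(\zeta_y(y))-\varphi(Z(y))\bigr)$. By Lemma \ref{pred}, replacing $\zeta_y(y)$ by $Z(y)$ in \eqref{start} costs at most $O(\beta T)+O(C_\beta Tu^{-1/2})$. Since $\beta$ is arbitrary, this is $o(T)$ as $u\to\infty$.

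Now $Z(y)$ depends only on $S'$, and $A'-B'$ is symmetric. Hence
\[
 \E_y[\xi_y(x)\varphi(Z(y))]=\frac1c\,\E\bigl[(A'-B')(x,y)\,\varphi(Z(y))\bigr]=\E_x[\xi_x(y)\varphi(Z(y))].
\]
By \eqref{young} and the second part of Lemma \ref{pred}, we can next replace $Z(y)$ by $\xi_x(y)$, again at a cost of $o(T)$. For $z\le1$, we have $0\le z\varphi(z)\le1_{\{z>1-\ve\}}$. We conclude that
\begin{equation}\label{upper}
 J\le\iint\max\{G,0\}\,\pi+o(T),\qquad\pi(x,y):=1_{\{x\ne y\}}\,\P_x(\xi_x(y)>1-\ve).
\end{equation}

By \eqref{e2} and \eqref{eps}, $\int\pi(x,\cdot)\le(u-w_x)/(1-\kappa'/2)$. Consequently,
\[
 \iint(G^2+\pi)\le\frac T{1-\kappa'/2},\qquad \int\bigl(G(x,\cdot)^2+\pi(x,\cdot)\bigr)\le5u.
\]
Always $2\max\{G,0\}\pi\le G^2+\pi$. For $x\notin W$, Lemma \ref{sep} improves the right-hand side by a factor $1-\kappa'$, because $2z\le(1-\kappa')(z^2+1)$ on $[0,1-\kappa/12]$. So \eqref{upper} gives
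\[
 2J\le(1-\kappa'/2)\,T+5\kappa'u\,w(W)+o(T).
\]
Since $T>0$ and $5\kappa'\le\kappa^2/12$, this contradicts \eqref{lower} for large $u$.
\end{proof}

\begin{thm}\label{sharp}
For all $t\in\R$ and $\delta>0$ there is a $u_1$, independent of $d$, $V$ and $\Phi$, such that
\[
 P_\Phi(w)\ge(1-e^{2\delta-u})^k\qquad\text{whenever }u:=|w|/k\ge\max\{u_1,\ \log k+t\}.
\]
\end{thm}
\begin{proof}
Apply Proposition \ref{top} on the indicated range of $w$, with $\omega$ the identity and
\[
 R(w):=(1-e^{\delta-u})^k-e^{-2u}\sum_x(1-e^{-w_x}),\qquad u=|w|/k.
\]
Let $w$ be stationary for $f$. Fix the corresponding $u$, restrict to $\supp w$, and put $\tilde f(S):=f(S)+e^{-2u}\#\{x\mid x\in S\}$. The increments of $\tilde f$ are as required in Theorem \ref{index}. Let $F$ and $c_x$ refer to $\tilde f$. Stationarity implies that the $c_x$ have a common value $c$, and that
\[
 c\ge e^{\delta-u}(1-e^{\delta-u})^{k-1},\qquad F<(1-e^{\delta-u})^k.
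\]
Hence $F+c\le ce^{u-\delta}$. As $ke^{-u}\le e^{-t}$, we also have $c\ge2e^{-u-M}$ with $M=M(t,\delta)$.

By Theorem \ref{index}, $\nabla^2F$ has at least $k+1$ negative eigenvalues. It agrees with $\nabla^2\Psi_f$ on the hyperplane $L_w$, so Proposition \ref{top} applies and gives
\[
 P_\Phi(w)\ge(1-e^{\delta-u})^k-kue^{-2u}.
\]
Finally, $(1-e^{\delta-u})^k-(1-e^{2\delta-u})^k$ is at least $ke^{-u}$ times a positive constant depending on $t$ and $\delta$. This exceeds $kue^{-2u}$ for large $u$.
\end{proof}

\section{Bounds of $p_{n,X}$ and $N_X$}\label{sec5}
Let $\nu_\lambda$ be a Poisson variable with mean $\lambda$, and put
\[
 \tilde p_{\lambda,X}(\theta):=\sum_{n\ge1}\P(\nu_\lambda=n)\,p_{n,X}(\theta).
\]

\begin{lem}\label{limit}
For every random vector $X$ in $\R^d$, the lower bounds of Theorems \ref{explicit} and \ref{sharp} hold for $\tilde p_{ku,X}(\theta)$ at some $\theta\in\R^d$.
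\end{lem}
\begin{proof}
If $X$ has finite support $V$, take the affine map $\Phi$ and $w_x=ku\,\P(X=x)$. In general, let finitely supported $X^{(j)}$ converge to $X$ in law, and let $\theta_j$ be the corresponding points. The positive lower bound is at most $ku\,\P(\|X^{(j)}\|\ge\|\theta_j\|)$, so the $\theta_j$ are bounded by tightness. Pass to a subsequence with $\theta_j\to\theta$. The condition $\theta\in\cv\{x_1,\ldots,x_n\}$ is closed in $(\theta,x_1,\ldots,x_n)$. Hence $\limsup_jp_{n,X^{(j)}}(\theta_j)\le p_{n,X}(\theta)$ for each $n$, and we can sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $n=k\log k+tk+o(k)$ and $\lambda:=n-n^{2/3}$, so that $\lambda/k=\log k+t+o(1)$. By monotonicity in the sample size and Chebyshev's inequality,
\[
 p_{n,X}(\theta)\ge\tilde p_{\lambda,X}(\theta)-\P(\nu_\lambda>n)\ge\tilde p_{\lambda,X}(\theta)-n^{-1/3}.
\]
Theorem \ref{sharp} and Lemma \ref{limit} give $\liminf P_{n,d}\ge\exp(-e^{2\delta-t})$ for every $\delta>0$. On the other hand, $P_{n,d}\le q_{n,k}\to\exp(-e^{-t})$ by Proposition \ref{example}. Both $P_{n,d}$ and $q_{n,k}$ increase with $n$, and their common limit is a continuous distribution function of $t$. So their difference tends to zero uniformly in $n$.

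If $P_{n,d}>1/2$, then $N_d\le n$, and if $P_{n,d}<1/2$, then $N_d>n$. Since $k\log k=d\log d+o(d)$, the remaining assertions follow.

(b) The integer $n$ is a median of $\nu_n$, so $1-p_{n,X}(\theta)\le2(1-\tilde p_{n,X}(\theta))$. Apply Theorem \ref{explicit} and Lemma \ref{limit}.
\end{proof}

\section{Application}\label{sec6}
\paragraph{The two classical depths}
Theorem \ref{explicit} is sharp at both ends of its range. If $X$ has a density, then $p_{n,X}=0$ for $n\le d$. Hence $\tilde p_{\lambda,X}=\lambda^kp_{k,X}/k!+O(\lambda^{k+1})$ as $\lambda\to0$, uniformly in $\theta$. Letting $u\to0$ in the first bound gives
\[
 \sup_\theta p_{d+1,X}(\theta)\ge\frac{(d+1)!}{(d+1)^{d+1}},
\]
which is Norin's bound for the simplicial depth. Also $1-\tilde p_{\lambda,X}(\theta)\ge e^{-\lambda\alpha_X(\theta)}$. Letting $u\to\infty$ in the second bound gives $\sup_\theta\alpha_X(\theta)\ge1/(d+1)$, which is the centerpoint theorem.

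\paragraph{Random Tverberg partitions}
Let $\Phi:\Delta\to\R^d$ be continuous, let $r\ge2$, and suppose that $m:=|V|\ge12rk$. Color the vertices independently and uniformly with $r$ colors. Each color class is distributed as the support of a Poisson sample with $w_x=-\log(1-1/r)\ge1/r$. By Theorem \ref{explicit} and a union bound, a single point, chosen before the coloring, lies in the images of all $r$ faces with probability at least
\[
 1-rk\,e^{8-m/(rk)}.
\]
Thus parts of average size $k(\log(rk)+O(1))$ suffice, for every $r$ and every continuous map.

\section{Concluding remarks}\label{sec7}
We have shown that the worst case for capturing a well-chosen point follows the limit law of the coupon collector. We conjecture the exact identity $P_{n,d}=q_{n,d+1}$ for all $n$ and $d$, whose case $n=d+1$ is Norin's theorem. We have not proved this identity. Our bounds determine $P_{n,d}$ up to an additive $o(1)$, but they do not give its exact exponential rate when $n/d$ tends to a constant greater than one. Our point $\theta$ may also depend on $n$, and we do not know whether one point can serve for all sample sizes.

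\appendix
\section{An extreme example}\label{app}
The following is a continuous version of the stretched construction of \citet{BMN}.

\begin{prop}\label{example}
Let $\log Y$ be uniform on $[0,M]$, and let $X=(Y,Y^2,\ldots,Y^d)$. Then $p_{n,X}(\theta)\le q_{n,k}+2nd/M$ for all $n$ and $\theta$. In particular, $P_{n,d}\le q_{n,k}$.
\end{prop}
\begin{proof}
We may assume that $\theta$ lies in the convex hull of the support of $X$. Put $\theta_0:=1$ and $r_j:=\theta_j/\theta_{j-1}$ for $1\le j\le d$. Put also $r_0:=0$ and $r_{d+1}:=\infty$. By Cauchy--Schwarz, the $r_j$ are nondecreasing.

Suppose that $\theta=\sum_i\lambda_iX_i$ is a convex combination, and fix $0\le j\le d$. Under the probability weights $\lambda_iY_i^j/\theta_j$, the mean of $Y_i/r_{j+1}+r_j/Y_i$ is at most $2$. Hence some $Y_i$ lies in $[r_j/2,\,2r_{j+1}]$.

Except with probability at most $2nd/M$, no $Y_i$ is within a factor $2$ of any of $r_1,\ldots,r_d$. In that case, capturing $\theta$ forces the sample to meet each of the $k$ disjoint intervals $[r_j,r_{j+1})$. The probability of meeting them all is largest when they are equally likely. Indeed, given that $m\ge2$ samples fall in two of the intervals, with conditional probabilities $a$ and $1-a$, both are met with probability $1-a^m-(1-a)^m$, which is largest at $a=1/2$.
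\end{proof}

\end{document}
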